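\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newcommand{\sub}[1]{\par\medskip\textbf{#1}\hspace*{0.5em}}

\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Dt}{\widetilde{\mathcal D}}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\cl}{\mathfrak c}
\newcommand{\m}{\mathsf m}
\newcommand{\ii}{\mathrm i}
\newcommand{\g}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\be}{\bar\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
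\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}

\title{Conformal boundary conditions for supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
The Einstein equations become an elliptic boundary value problem when the conformal class
and the mean curvature of the boundary are prescribed.
We extend this boundary condition to Euclidean $N=1$ supergravity in dimension four.
The extension is local, elliptic, and variational.
For every cosmological constant and every constant mean curvature,
it is supersymmetric to all orders in the gravitino.
Its fermionic part prescribes the gamma-traceless part of one half of the tangential gravitino
and the gamma-trace of the other half.
We also prove that in eleven-dimensional supergravity no supersymmetric extension exists,
even in the linearized theory and with arbitrary local compensating gauge transformations.
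\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

\sub{Boundary conditions for Einstein metrics.}
Let $M$ be a compact connected manifold with nonempty boundary $\Sigma$.
Prescribing the induced metric on $\Sigma$ does not give an elliptic boundary value problem
for the equation $\Ric=\Lambda g$.
Anderson proved that one does get an elliptic problem, of index zero, by prescribing
the conformal class of the induced metric and the mean curvature $K$ of $\Sigma$.
See \cite[Proposition 3.1]{An}.
This is the \textit{conformal boundary condition}.
Witten \cite{Wi} explained that, because of its ellipticity, it leads formally to a perturbation theory
for Euclidean gravity around any classical solution, while the Dirichlet condition in general does not.
It has since been widely used for gravity in a finite region, see for example \cite{AGM}.

\sub{The extension problem.}
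In supergravity the metric is accompanied by a spinor-valued $1$-form, the gravitino.
One would like to have a local boundary condition for both fields which
reduces to the conformal one when the gravitino vanishes, is elliptic,
and is compatible with half of the supersymmetry.
The familiar local conditions prescribe one half of the tangential gravitino
and are the partners of the Dirichlet and Neumann conditions for the metric \cite{AE,NV,BP}.

The existence of such an extension was recently investigated by Yu \cite{Yu},
who argued that it is obstructed already in the linearized four-dimensional theory.
We show that in dimension four an extension does exist, for the full nonlinear theory.
The reason for the discrepancy is explained in Remark \ref{rem:Yu}.
In dimension eleven we find an obstruction of a different nature.

\sub{Fields.}
Let $M$ be four-dimensional and spin.
The fields of $N=1$ supergravity are a coframe $e=(e^a)$ and a gravitino $\psi$,
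which is a $1$-form with values in the spinor bundle $S$ and with anticommuting coefficients.
They determine a connection $D$ with connection forms $\omega^{ab}$ and with torsion quadratic in $\psi$.
As usual in Euclidean signature, spinors are complex and no reality condition is imposed.
The theory then has two complex parameters $\mu$ and $\tau$.
They enter through the connection $\D$ on $S$ and the cosmological constant $\Lambda$:
\begin{equation}\label{eq:D}
 \D=D+e^a\g_a\m, \qquad \m=\mu+\tau\g_*, \qquad \Lambda=12(\tau^2-\mu^2),
\end{equation}
where $\g_*$ is the chirality operator.
See Sections \ref{sec:spinors} and \ref{sec:sugra} for details.

\sub{The boundary condition.}
We write $n$ for the index $4$; the indices $i,j,k,l$ run over $1,2,3$.
After a local rotation of the coframe, we may suppose that $e^n$ is the outward unit conormal along $\Sigma$.
Then $(e^i)$ is a coframe on $\Sigma$, and $S|_\Sigma$ is the sum of the eigenbundles $S_\pm$ of $\g_n$.
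Let $\iota\colon\Sigma\to M$ be the inclusion, and write
\[ \iota^*\psi=\theta+\pi, \qquad \theta=\theta_ie^i, \quad \pi=\pi_ie^i,
   \qquad \theta_i\in S_+, \quad \pi_i\in S_-. \]
The \textit{supercovariant second fundamental form} $\kappa$ is defined by
\begin{equation}\label{eq:kappa}
 \kappa_{ij}e^j=\iota^*\omega^{in}-\tfrac12\,\bar\theta\pi_i .
\end{equation}
For $\psi=0$ it is the usual second fundamental form, and $\tr\kappa$ is the mean curvature.

A \textit{superconformal class} on $\Sigma$ is an orbit of pairs $(e^i,\theta)$
under local $\Spin(3)$ rotations and the transformations
\[ (e^i,\theta)\mapsto(f^2e^i,\; f\theta+e^j\g_j\eta), \]
where $f$ is a positive function and $\eta$ is a section of $S_-$.
We call a class \textit{bosonic} if it contains a pair with $\theta=0$;
such a class is determined by a conformal class of metrics.

Fix a superconformal class $\cl$ and a function $K$ on $\Sigma$. Our boundary condition is
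\begin{equation}\label{eq:BC}
 (e^i,\theta)\in\cl, \qquad \g_i\pi_i=0, \qquad \tr\kappa=K.
\end{equation}
Thus the gravitino is treated in the same way as the metric:
we prescribe the traceless part of one variable and the trace of the conjugate variable.

\sub{Supersymmetry.}
A spinor field $\ep$ whose restriction to $\Sigma$ lies in $S_+$ determines
an infinitesimal supersymmetry transformation $\delta_\ep$.
It includes a local rotation which keeps $e^n$ conormal.

\begin{Thm}\label{Thm:susy}
Let $\Lambda$ and $K$ be arbitrary constants, and choose the parameters so that
\[ \mu=-K/6, \qquad \tau^2=\Lambda/12+K^2/36. \]
Suppose that $(e,\psi)$ satisfies \eqref{eq:BC} and the field equation of the gravitino.
Then the following holds for every $\ep$ with boundary values in $S_+$.
\begin{enumerate}[topsep=0pt,itemsep=0pt]
 \item $\delta_\ep(\g_i\pi_i)=0$ and $\delta_\ep\tr\kappa=0$.
 \item Up to a vector tangent to $\cl$, the variation of $(e^i,\theta)$ is
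   $\bigl(\frac12\be\g_i\theta,\,\nabla'\ep\bigr)$,
   where the connection $\nabla'$ is determined by $(e^i,\theta)$ alone.
 \item If $\cl$ is bosonic and $\ep|_\Sigma$ is a twistor spinor for the coframe $(e^i)$,
   then $\delta_\ep$ preserves the whole of \eqref{eq:BC}.
\end{enumerate}
\end{Thm}

The variation in part 2 is the supersymmetry of three-dimensional conformal supergravity \cite{Ni}.
So supersymmetries act on our boundary data as diffeomorphisms of $\Sigma$ act on conformal classes,
with twistor spinors in the role of conformal Killing fields.
No terms of higher order in $\psi$ are discarded.
We prove Theorem \ref{Thm:susy} in Section \ref{sec:susy}.

This theorem owes much to the work of Belyaev and van Nieuwenhuizen \cite{BN},
whose aim was to construct actions that are supersymmetric without any boundary conditions.
The compensating rotation, the tensor $\kappa$, and our formulas \eqref{eq:dpi-j} and \eqref{eq:dtheta-final}
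are found there in an off-shell form, together with the observation that
$\g_i\pi_i$ and $\tr\kappa$ enter one multiplet.
See \cite[(5.1), (5.10), (5.11), (6.2), (7.7)]{BN}.
We rederive what we need in our conventions.
The use of two mass parameters to decouple $K$ from $\Lambda$
is similar to the treatment of brane tensions by Bagger and Belyaev \cite{BaB}.

\sub{Variational principle.}
Let $I$ be the action of supergravity, normalized so that its bosonic part is $\int_M(R-2\Lambda)\vol$.
For the conformal boundary condition the appropriate boundary term is due to York \cite{Yo}.
It needs no fermionic correction.

\begin{Thm}\label{Thm:var}
Let $\mu$, $\tau$, the class $\cl$, and the function $K$ be arbitrary.
Among the fields satisfying \eqref{eq:BC}, the critical points of
\[ I+\frac23\int_\Sigma K\vol \]
are exactly the solutions of the field equations.
\end{Thm}

We prove Theorem \ref{Thm:var} in Section \ref{sec:var}.

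\sub{Ellipticity.}
Let us linearize at an Einstein metric with $\psi=0$. The two fields then decouple.
For the metric we get the problem of Anderson.
For the gravitino we get the Rarita--Schwinger equation $E\psi=0$
with the boundary condition $\iota^*\psi\in L$, where
\begin{equation}\label{eq:L}
 L=\bigl\{\theta+\pi \;\big|\; \theta_i=\g_i\eta \text{ for some }\eta\in S_-,\ \ \g_i\pi_i=0\bigr\}
 \;\subset\; T^*\Sigma\otimes S .
\end{equation}
The gauge transformations are $\psi\mapsto\psi+\D\zeta$ with $\zeta|_\Sigma=0$.
We fix the gauge by the equation $\D^*\psi=0$, where the star denotes the Hermitian adjoint,
and introduce a spinor field $\beta$ as the Lagrange multiplier.
This leads to the first order boundary value problem
\begin{equation}\label{eq:A}
 \A(\psi,\beta)=\bigl(E\psi+\Dt\beta,\;\D^*\psi\bigr), \qquad \iota^*\psi\in L, \quad \beta|_\Sigma=0,
\end{equation}
where $\Dt=D-e^a\g_a\m^*$.

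\begin{Thm}\label{Thm:ell}
Let $g$ be a Riemannian metric on $M$ with $\Ric=\Lambda g$.
Then the problem \eqref{eq:A} is elliptic in the sense of Shapiro and Lopatinskii.
Its realization $H^{s+1}\to H^s$, $s\ge0$, is a Fredholm operator of index zero.
The kernel of this operator is naturally isomorphic to
\[ \bigl\{\psi \;\big|\; E\psi=0,\ \iota^*\psi\in L\bigr\}\big/\bigl\{\D\zeta \;\big|\; \zeta|_\Sigma=0\bigr\}, \]
where $\psi$ and $\zeta$ are smooth. In particular, this quotient is finite-dimensional.
\end{Thm}

Nothing is assumed here about the geometry of $\Sigma$.
In Section \ref{sec:cauchy} we eliminate $\psi_n$ and $\beta$ and thereby reduce ellipticity
to the transversality of $L$ to an explicit space of Cauchy data.
The same test shows that neither $\theta=0$ nor $\pi=0$ can replace $L$ in \eqref{eq:A}.
The proof of Theorem \ref{Thm:ell} is completed in Section \ref{sec:fred}.

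\sub{The flat half-space and dimension eleven.}
The simplest form of the extension problem concerns supergravity linearized on a flat half-space.
There every constant spinor $\ep\in S_+$ gives a linear operator $Q_\ep$ on the space of solutions.
A \textit{local modification} of $Q_\ep$ is obtained by adding a gauge transformation
whose parameters are constant coefficient differential operators applied to the fields.
A \textit{supersymmetric extension} of the conformal boundary condition
is a linear space $V$ of solutions with the following properties:
\begin{enumerate}[label=(\alph*),topsep=0pt,itemsep=0pt]
 \item The metric of every element of $V$ satisfies the linearized conformal condition.
 \item $V$ contains every purely gravitational solution which satisfies this condition
   and depends on the boundary variables through a factor $e^{\ii p\cdot x}$ with real $p$.
 \item For every $\ep\in S_+$, some local modification of $Q_\ep$ preserves $V$.
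\end{enumerate}

\begin{Thm}\label{Thm:flat}
The conformal boundary condition on the flat half-space has a supersymmetric extension
in four-dimensional $N=1$ supergravity. It has none in eleven-dimensional supergravity.
\end{Thm}

The second statement does not assume that the conditions imposed on the other fields are local or elliptic.
To prove it, we continue the tangential momentum $p$ to a complex null vector.
There the mean curvature becomes gauge invariant, so that modifications have no effect on it.
We prove Theorem \ref{Thm:flat} in Sections \ref{sec:flat} and \ref{sec:eleven}.
Section \ref{sec:flat} also contains a uniqueness property of $L$, see Proposition \ref{prop:unique}.

\section{Spinors}\label{sec:spinors}

Our conventions are the Euclidean version of those of \cite{FV}.
Frame indices are written up or down as convenient, and repeated indices are summed.

\sub{The pairing.}
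The matrices $\g_a$ act on $S=\C^4$, are Hermitian, and satisfy $\g_a\g_b+\g_b\g_a=2\delta_{ab}$.
Their antisymmetrized products are denoted by $\g_{ab}$, $\g_{abc}$, and $\g_*=\g_1\g_2\g_3\g_4$.
Charge conjugation gives a nondegenerate skew-symmetric \textit{complex bilinear} form $\bar uv$ on $S$ such that
\begin{equation}\label{eq:bar}
 \overline{\g_au}\,v=-\bar u\g_av.
\end{equation}
Until the end of Section \ref{sec:var}, all fields have coefficients in a Grassmann algebra,
and spinors are odd.
Signs coming from this parity and from the degree of forms are counted independently.
For odd spinors,
\begin{equation}\label{eq:flip}
 \bar uv=\bar vu, \qquad \bar u\g_av=-\bar v\g_au, \qquad \bar u\g_*v=\bar v\g_*u.
\end{equation}

\sub{The boundary splitting.}
Let $S_\pm=\ker(\g_n\mp1)$.
By \eqref{eq:bar}, the pairing vanishes on $S_+\times S_+$ and on $S_-\times S_-$,
so it puts $S_+$ and $S_-$ in duality.
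The matrices $\g_i$ and $\g_*$ interchange $S_+$ and $S_-$.
The identity $\g_3\g_*=\g_{12}\g_n$ and its cyclic permutations give
\begin{equation}\label{eq:dual}
 \g_{ij}=\pm\,\varepsilon_{ijl}\,\g_l\g_* \quad\text{on } S_\pm.
\end{equation}
The matrices $\g_1,\g_2,\g_3,\g_*$ form a basis of $\Hom(S_\mp,S_\pm)$,
and the trace over $S_\mp$ of a product of two of them is $2$ if they are equal and $0$ otherwise.
Expanding $v\bar u$ in this basis and using $\tr(Xv\bar u)=-\bar uXv$, we get the Fierz identity
\begin{equation}\label{eq:fierz}
 (\bar uw)\,v=-\tfrac12(\bar u\g_jv)\,\g_jw-\tfrac12(\bar u\g_*v)\,\g_*w
 \qquad\text{for } u,v\in S_\pm,\ w\in S_\mp.
\end{equation}

\sub{Gamma-traceless vector-spinors.}
Each of $S_\pm$ is the spinor representation of $\Spin(3)$.
The space $\C^3\otimes S_\pm$ is the sum of two irreducible representations.
One has dimension $2$ and consists of the elements $(\g_i\eta)$;
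the other has dimension $4$ and is the kernel of the gamma-trace. Let
\[ W=\{\pi\in\C^3\otimes S_-\mid\g_i\pi_i=0\}. \]
For $\pi\in W$, the Clifford relations and \eqref{eq:bar} give
\begin{equation}\label{eq:W}
 \bar\pi_i\g_i=0, \qquad \g_i\g_j\pi_i=2\pi_j, \qquad \g_{ij}\pi_j=-\pi_i, \qquad \bar\pi_i\g_{ij}=-\bar\pi_j .
\end{equation}

\begin{lem}\label{lem:W}
Let $\pi\in W$ and $u,v\in S_+$ be odd.
Put $T_{ijk}=\bar\pi_i\g_j\pi_k$ and $c_{ijk}=\frac14(T_{ijk}-T_{jik}+T_{ikj})$. Then
\begin{gather}
 (\bar u\pi_i)\,\g_iv=-(\bar u\g_iv)\,\pi_i, \label{eq:F1}\\
 T_{jik}\,\g_{jk}\pi_i=0, \label{eq:F2}\\
 c_{ijk}\,\g_{ij}u+(\bar u\pi_i)\,\g_i\pi_k=-\tfrac14(\bar\pi_i\g_*\pi_i)\,\g_k\g_*u. \label{eq:F3}
\end{gather}
\end{lem}

\begin{proof}
To get \eqref{eq:F1}, put $w=\pi_i$ in \eqref{eq:fierz}, apply $\g_i$, and use \eqref{eq:W}.

The left-hand side of \eqref{eq:F2} is cubic in the odd variable $\pi$,
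so it is given by an equivariant linear map $\bigwedge^3W\to S_-$.
Since $\bigwedge^3W\cong W^*$ is irreducible of dimension $4$, this map is zero.

Let $U_{ik}=\bar\pi_i\g_*\pi_k$.
By \eqref{eq:flip} and \eqref{eq:W}, we have $U_{ik}=U_{ki}$, $T_{ijk}=-T_{kji}$, and $T_{iik}=0$.
Hence \eqref{eq:fierz} gives
\[ (\bar u\pi_i)\,\g_i\pi_k=(\bar\pi_iu)\,\g_i\pi_k=-\tfrac12T_{ijk}\,\g_{ij}u-\tfrac12U_{kl}\,\g_l\g_*u. \]
On the other hand, by \eqref{eq:dual},
\[ c_{ijk}\,\g_{ij}u=\tfrac12T_{ijk}\,\g_{ij}u+\tfrac14\varepsilon_{ijl}T_{ikj}\,\g_l\g_*u. \]
Again by \eqref{eq:dual}, $\g_k=\frac12\varepsilon_{pqk}\g_*\g_{pq}$ on $S_-$. Together with \eqref{eq:W} this implies
\[ \varepsilon_{ijl}T_{ikj}
   =\bar\pi_i\g_*\bigl(\delta_{kl}\g_{ij}+\delta_{ki}\g_{jl}+\delta_{kj}\g_{li}\bigr)\pi_j
   =-\delta_{kl}U_{ii}+2U_{kl}. \]
The last three formulas yield \eqref{eq:F3}.
\end{proof}

\section{Supergravity along the boundary}\label{sec:sugra}

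\sub{The action and the supersymmetry.}
The connection acts on spinors as $D=d+\frac14\omega^{ab}\g_{ab}$ and is determined by the equation
\begin{equation}\label{eq:torsion}
 de^a+\omega^{ab}\wedge e^b=\tfrac14\,\bar\psi\wedge\g_a\psi.
\end{equation}
Let $R$ be its scalar curvature, $(e_a)$ be the frame dual to $(e^a)$, and
$\rho=\D\psi=\frac12\rho_{ab}\,e^a\wedge e^b$. The action is
\begin{equation}\label{eq:action}
 I=\int_M\bigl(R-2\Lambda-\tfrac12\bar\psi_a\g_{abc}\rho_{bc}\bigr)\vol .
\end{equation}
We use the following standard facts, see \cite{To} and \cite[Chapter 9]{FV}.
If $\omega$ is regarded as an independent field, then its Euler--Lagrange equation is \eqref{eq:torsion}.
The field equation of the gravitino is $\g_{abc}\rho_{bc}=0$. The transformation
\begin{equation}\label{eq:susy}
 \delta e^a=\tfrac12\be\g_a\psi, \qquad \delta\psi=\D\ep
\end{equation}
changes the integrand of \eqref{eq:action} by an exact form.

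These facts are usually stated for $\tau=0$ and in Lorentzian signature.
They are algebraic identities, so they persist after complexification.
The constant substitution $\psi\mapsto e^{z\g_*}\psi$, $\ep\mapsto e^{z\g_*}\ep$
has the sole effect of multiplying $\m$ by $e^{2z\g_*}$.
This covers all parameters with $\mu^2\ne\tau^2$, and the remaining ones follow by continuity.

In any dimension $d\ge3$, the identities $\g_a\g_{abc}=(d-2)\g_{bc}$ and
$\g_{abc}\rho_{bc}=\g_a\g_{bc}\rho_{bc}-2\g_c\rho_{ac}$ show that
\begin{equation}\label{eq:RS}
 \g_{abc}\rho_{bc}=0 \quad\Longleftrightarrow\quad \g_a\rho_{ab}=0
 \quad\Longrightarrow\quad \g_{ab}\rho_{ab}=0.
\end{equation}

\sub{Restriction to the boundary.}
We suppose from now on that $\iota^*e^n=0$ and that $e_n$ points outward,
and we omit $\iota^*$ when no confusion can arise.
Let $k^i=\iota^*\omega^{in}$, and let $\nabla$ be the connection on $\Sigma$ with connection forms $\omega^{ij}$.
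It preserves $S_\pm$, and
\begin{equation}\label{eq:Dbdry}
 \iota^*\D=\nabla+\tau e^i\g_i\g_*+\tfrac12k^i\g_i\g_n+\mu e^i\g_i.
\end{equation}
The first two terms preserve $S_\pm$ and the last two interchange them.
The restriction of \eqref{eq:torsion} to $\Sigma$ reads
\begin{equation}\label{eq:torsion-b}
 \nabla e^i=\tfrac14\bar\theta\wedge\g_i\theta+\tfrac14\bar\pi\wedge\g_i\pi,
 \qquad k^i\wedge e^i=\tfrac12\bar\theta\wedge\pi.
\end{equation}
The second equation says that $\kappa$ is symmetric. We will use the symmetric tensor
$b_{ij}=\kappa_{ij}+2\mu\delta_{ij}$ and the forms $b^i=b_{ij}e^j$. By \eqref{eq:kappa},
\begin{equation}\label{eq:b}
 \tfrac12k^i+\mu e^i=\tfrac12b^i+\tfrac14\bar\theta\pi_i.
\end{equation}
The connection $\nabla'$ of Theorem \ref{Thm:susy} is the metric connection on $\Sigma$ defined by
\[ \nabla'e^i=\tfrac14\bar\theta\wedge\g_i\theta. \]

\sub{The compensating rotation.}
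An infinitesimal local rotation $\lambda^{ab}$ acts by
\[ \delta e^a=-\lambda^{ab}e^b, \qquad \delta\psi=-\tfrac14\lambda^{ab}\g_{ab}\psi,
   \qquad \delta\omega^{ab}=D\lambda^{ab}. \]
Let $\ep|_\Sigma\in S_+$. Then \eqref{eq:susy} changes $\iota^*e^n$ by $-\frac12\be\pi$.
Following \cite{BN}, we define $\delta_\ep$ as the sum of \eqref{eq:susy} and a rotation with the boundary values
\begin{equation}\label{eq:lambda}
 \lambda^{in}=\tfrac12\be\pi_i, \qquad \lambda^{ij}=0.
\end{equation}
It preserves the equation $\iota^*e^n=0$. By \eqref{eq:Dbdry}, its action on the boundary fields is
\begin{align}
 \delta_\ep e^i&=\tfrac12\be\g_i\theta, \label{eq:de}\\
 \delta_\ep\theta&=\nabla\ep+\tau e^j\g_j\g_*\ep+\tfrac14(\be\pi_l)\,\g_l\pi, \label{eq:dtheta}\\
 \delta_\ep\pi&=\bigl(\tfrac12k^i+\mu e^i\bigr)\g_i\ep-\tfrac14(\be\pi_i)\,\g_i\theta. \label{eq:dpi}
\end{align}

\section{Supersymmetry of the boundary condition}\label{sec:susy}

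Throughout this section $\ep|_\Sigma\in S_+$ and $\g_i\pi_i=0$ on $\Sigma$, so that Lemma \ref{lem:W} applies.

\sub{Variation of the gravitino.}

\begin{prop}\label{prop:dpsi}
Let $s=\tau-\frac1{16}\bar\pi_i\g_*\pi_i$. Then
\begin{align}
 \delta_\ep\pi_j&=\tfrac12b_{ij}\g_i\ep, \label{eq:dpi-j}\\
 \delta_\ep\theta&=\nabla'\ep+s\,e^j\g_j\g_*\ep. \label{eq:dtheta-final}
\end{align}
\end{prop}

\begin{proof}
By \eqref{eq:dpi}, \eqref{eq:b}, \eqref{eq:F1}, and \eqref{eq:flip},
\[ \delta_\ep\pi=\tfrac12b^i\g_i\ep+\tfrac14(\bar\theta\pi_i)\g_i\ep-\tfrac14(\be\pi_i)\g_i\theta
   =\tfrac12b^i\g_i\ep+\tfrac12(\be\g_i\theta)\,\pi_i. \]
The last term is $\pi_i\,\delta_\ep e^i$. Since $\pi=\pi_je^j$, this proves \eqref{eq:dpi-j}.

The tensor $c_{ijk}$ of Lemma \ref{lem:W} is skew in $i,j$. Since $T_{ijk}+T_{ikj}$ is symmetric in $j,k$,
\[ c_{ijk}\,e^k\wedge e^j=\tfrac14T_{kij}\,e^k\wedge e^j=\tfrac14\bar\pi\wedge\g_i\pi. \]
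A metric connection is determined by its torsion. So \eqref{eq:torsion-b} shows that
$\nabla\ep=\nabla'\ep+\frac14c_{ijk}e^k\g_{ij}\ep$.
Now \eqref{eq:dtheta-final} follows from \eqref{eq:dtheta} and \eqref{eq:F3}.
\end{proof}

\sub{Variation of the mean curvature.}
Put
\[ \Pi_{jk}=(\nabla\pi_k)(e_j)-\tfrac12b_{kl}\,\g_l\theta_j, \]
where $\nabla$ acts on both the vector and the spinor index of $\pi_k$.

\begin{lem}\label{lem:Pi}
If $\tr b=0$, then $\Pi_{ii}$ is the $S_-$-component of $-\frac12\g_{jk}\rho_{jk}$.
\end{lem}

\begin{proof}
Let $\rho^-$ be the $S_-$-component of $\iota^*\rho$. By \eqref{eq:Dbdry} and \eqref{eq:b},
\[ \rho^-=\nabla\pi_i\wedge e^i+\pi_i\nabla e^i+\tau e^i\wedge\g_i\g_*\pi
   +\tfrac12b^i\wedge\g_i\theta+\tfrac14(\bar\theta\pi_i)\wedge\g_i\theta. \]
By \eqref{eq:F1}, the last term equals $-\frac14(\bar\theta\wedge\g_i\theta)\pi_i$.
It cancels the contribution of $\theta$ to $\pi_i\nabla e^i$, see \eqref{eq:torsion-b}. Therefore
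\[ \rho^-=\bigl(\Pi_{jk}+\tfrac14T_{jik}\,\pi_i+\tau\g_j\g_*\pi_k\bigr)\,e^j\wedge e^k. \]
Contract the expression in parentheses with $\g_{jk}$.
The second term gives zero by \eqref{eq:F2}.
The third gives zero because $\g_{jk}\g_j=-2\g_k$ and $\g_k\pi_k=0$.
Finally, since $b$ is symmetric,
\[ \g_k\Pi_{jk}=\nabla_j(\g_k\pi_k)-\tfrac12(\tr b)\,\theta_j=0. \]
Hence $\frac12\g_{jk}\rho^-_{jk}=\g_{jk}\Pi_{jk}=-\Pi_{ii}$.
\end{proof}

\begin{prop}\label{prop:dK}
If $\tr b=0$, then $\delta_\ep\tr\kappa=-\frac14\be\g_{ab}\rho_{ab}$.
\end{prop}

\begin{proof}
Let $\delta\omega$ be the variation of the connection under \eqref{eq:susy} alone.
Varying \eqref{eq:torsion} and using $\overline{\g_b\m\ep}=-\be\m\g_b$, we get
\[ \delta\omega^{ab}\wedge e^b
   =\tfrac12\,\overline{(\D-D)\ep}\wedge\g_a\psi-\tfrac12\be\g_aD\psi
   =-\tfrac12\be\g_a\rho-\be\m\g_{ab}\psi\wedge e^b. \]
Thus $\delta\omega^{ab}=X^{ab}-\be\m\g_{ab}\psi$, where $X^{ab}=-X^{ba}$ and
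$X^{ab}\wedge e^b=-\frac12\be\g_a\rho$.
Put $a=i$ in the last equation, evaluate it on $(e_i,e_n)$, and sum over $i$. This gives
\begin{equation}\label{eq:X}
 X^{in}(e_i)=-\tfrac12\be\g_i\rho_{in}.
\end{equation}
Adding the rotation \eqref{eq:lambda} and restricting to $\Sigma$, we obtain
\[ \delta_\ep k^i=X^{in}-\mu\,\be\g_i\theta+\tau\,\be\g_*\g_i\pi
   +\tfrac12\overline{\nabla\ep}\,\pi_i+\tfrac12\be\,\nabla\pi_i. \]
By the definition \eqref{eq:kappa},
\[ (\delta_\ep\kappa_{ij})\,e^j=\delta_\ep k^i-\tfrac12\overline{\delta_\ep\theta}\,\pi_i
   -\tfrac12\bar\theta\,\delta_\ep\pi_i-\kappa_{il}\,\delta_\ep e^l. \]
We substitute \eqref{eq:de}, \eqref{eq:dtheta}, and \eqref{eq:dpi-j}.
The terms with $\nabla\ep$ cancel. The coefficient of $\be\g_l\theta$ is
$-\mu\delta_{il}+\frac14b_{il}-\frac12\kappa_{il}=-\frac14b_{il}$. Hence
\[ \delta_\ep\kappa_{ij}=X^{in}(e_j)+\tfrac12\be\,\Pi_{ji}
   +\tau\,\be\g_*\bigl(\g_i\pi_j+\tfrac12\g_j\pi_i\bigr)+\tfrac18(\be\pi_l)\,T_{jli}. \]
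The last two terms are traceless. By \eqref{eq:X} and Lemma \ref{lem:Pi},
\[ \delta_\ep\tr\kappa=-\tfrac12\be\g_i\rho_{in}-\tfrac14\be\g_{jk}\rho_{jk}. \]
This is the required formula, because $\be\g_{in}=\be\g_i$.
\end{proof}

\sub{Proof of Theorem \ref{Thm:susy}.}
The choice of $\mu$ gives $\tr b=K+6\mu=0$.
By \eqref{eq:dpi-j} and the symmetry of $b$,
\begin{equation}\label{eq:dchi}
 \delta_\ep(\g_j\pi_j)=\tfrac12(\tr b)\,\ep,
\end{equation}
which vanishes. By Proposition \ref{prop:dK} and \eqref{eq:RS}, $\delta_\ep\tr\kappa=0$.
This proves part 1.
Part 2 follows from \eqref{eq:de} and \eqref{eq:dtheta-final},
since the last term of \eqref{eq:dtheta-final} is tangent to $\cl$.

Suppose that $\cl$ is bosonic. Then it consists of the pairs in which $(e^i)$ belongs to a given conformal class
and the gamma-traceless part of $(\theta_j)$ vanishes. Write $\theta_j=\g_j\eta$. The variation
\[ \delta_\ep e^i=\tfrac12(\be\eta)\,e^i+\tfrac12(\be\g_{ij}\eta)\,e^j \]
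is a rescaling plus a rotation, so it preserves the conformal class.
Let $\nabla^0$ be the Levi-Civita connection of $(e^i)$.
By \eqref{eq:de} and \eqref{eq:dtheta-final},
\[ \delta_\ep\theta_j=\nabla^0_j\ep+s\,\g_j\g_*\ep+Y_j, \qquad
   Y_j=(\nabla'_j-\nabla^0_j)\ep-\tfrac12(\be\g_i\theta_j)\,\theta_i. \]
The term $Y$ is linear in $\ep$ and quadratic in the odd spinor $\eta$.
It is therefore given by an equivariant map $S_+\otimes\bigwedge^2S_-\to\C^3\otimes S_+$.
The source is irreducible of dimension $2$, so $Y$ has no gamma-traceless part.
The twistor equation says precisely that $\nabla^0\ep$ has none either.
Hence the variation is tangent to $\cl$, which proves part 3. \qed

\begin{rem}
Formula \eqref{eq:dchi} shows that the relation $K=-6\mu$ is necessary wherever $\ep\ne0$.
So the restriction to constant $K$ in Theorem \ref{Thm:susy} cannot be dropped.
\end{rem}

\sub{Example: the flat ball.}
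For the unit ball in $\R^4$ we have $\Lambda=0$ and $K=3$, so we can take $\m=-\frac12(1-\g_*)$.
The $\D$-parallel spinors form a space of dimension $4$.
Among them are $\ep=(1+x^a\g_a)u$, where $u$ is constant and $\g_*u=-u$.
On the unit sphere, Clifford multiplication by the normal is $x^a\g_a$, and it fixes these $\ep$.
Thus the ball with the condition \eqref{eq:BC} retains half of the supersymmetry of flat space.

\section{Variational principle}\label{sec:var}

\sub{Proof of Theorem \ref{Thm:var}.}
Derivatives enter the integrand of \eqref{eq:action} only through $d\omega$ and $d\psi$.
After integration by parts, the interior term containing $\delta\omega$ vanishes by \eqref{eq:torsion}.
So $\delta I$ is the integral of the Euler--Lagrange expressions against $(\delta e,\delta\psi)$
plus $\int_\Sigma\Theta\vol$, where
\begin{align*}
 \Theta&=2\,\delta\omega^{nb}(e_b)-\bar\psi_i\g_{inj}\,\delta\psi(e_j)\\
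       &=-2\,\delta k^i(e_i)+\bar\pi_i\g_{ij}\,\delta\theta(e_j)-\bar\theta_i\g_{ij}\,\delta\pi(e_j).
\end{align*}
Consider a variation tangent to \eqref{eq:BC}.
Local rotations change neither the functional nor the interior term. So we may suppose that
\[ \delta e^i=2\sigma e^i, \qquad \delta\theta=\sigma\theta+e^j\g_j\eta \]
for some function $\sigma$ and some section $\eta$ of $S_-$.
Then $\delta\theta_i=-\sigma\theta_i+\g_i\eta$.
Let $B=\bar\theta_i\pi_i$. Since $\pi\in W$, we have $\delta B=-\sigma B+\bar\theta_i\,\delta\pi_i$.
The vector-spinor $\delta\pi(e_j)=\delta\pi_j+2\sigma\pi_j$ also lies in $W$. Hence \eqref{eq:W} gives
\[ \bar\pi_i\g_{ij}\,\delta\theta(e_j)=-\sigma B, \qquad
   -\bar\theta_i\g_{ij}\,\delta\pi(e_j)=\bar\theta_i(\delta\pi_i+2\sigma\pi_i)=\delta B+3\sigma B. \]
By \eqref{eq:kappa} and \eqref{eq:BC}, $k^i(e_i)=K+\frac12B$. Since $\delta e_i=-2\sigma e_i$,
\[ -2\,\delta k^i(e_i)=-\delta B-4\sigma K-2\sigma B. \]
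Adding the three terms, we get $\Theta=-4\sigma K$.
The volume form of $\Sigma$ varies by $6\sigma\vol$,
so $\int_\Sigma\Theta\vol$ is cancelled by the variation of $\frac23\int_\Sigma K\vol$.
Thus solutions are critical points. The converse follows by taking variations supported in the interior. \qed

\section{Cauchy data of the gravitino}\label{sec:cauchy}

The rest of the paper deals with linear equations, and spinors now have ordinary complex coefficients.
In this section and the next one, $D$ is the Levi-Civita connection of an Einstein metric, and
$(E\psi)_a=\frac12\g_{abc}\rho_{bc}$ with $\rho=\D\psi$.

\sub{The principal part.}
The equation $\A(\psi,\beta)=0$ with frozen coefficients and without lower order terms is
\begin{equation}\label{eq:model}
 \g_{abc}\,\partial_b\psi_c+\partial_a\beta=0, \qquad \partial_a\psi_a=0.
\end{equation}

\begin{lem}\label{lem:interior}
The operator $\A$ is elliptic.
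\end{lem}

\begin{proof}
By rotation invariance, it suffices to consider the symbol at the covector $e^n$.
Its kernel is given by $\beta=0$, $\psi_n=0$, and $\g_{ij}\psi_j=0$.
The last equation means that $\psi_i=\g_i\varphi$ with $\varphi=\g_j\psi_j$.
Then $\varphi=3\varphi$, so $\psi=0$.
\end{proof}

\sub{The model problem.}
Fix a point of $\Sigma$, and let $\HH=(\C^4\otimes S)\oplus S$ be the space of values of $(\psi,\beta)$ at this point.
For $\xi\in\R^3\setminus0$, consider the solutions of \eqref{eq:model} on the half-space $t=x_n\le0$
which have the form $e^{\ii\xi\cdot x}w(t)$ and decay as $t\to-\infty$.
Let $N_\xi\subset\HH$ be the space of their initial values $w(0)$.
A boundary condition given by a subspace of $\HH$ satisfies the \textit{Shapiro--Lopatinskii condition}
if this subspace is complementary to $N_\xi$ for every $\xi$.

By Lemma \ref{lem:interior}, the equation for $w$ has the form $w'=P(\xi)w$,
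where $P(\xi)$ is linear in $\xi$ and has no imaginary eigenvalues.
Hence $\HH=N_\xi\oplus N_{-\xi}$.
Since $\R^3\setminus0$ is connected and $\dim\HH=20$, we have $\dim N_\xi=10$.

\sub{Elimination of the gauge variables.}
Let
\[ \Gamma'=\{\beta=0\}\subset\HH, \qquad \Gamma=\{\beta=0,\ \psi_1=\psi_2=\psi_3=0\}\subset\Gamma'. \]
The quotient $\VV=\Gamma'/\Gamma=\C^3\otimes S$ is the space of values of $\iota^*\psi$.
If $q\colon\Gamma'\to\VV$ denotes the projection, then the boundary condition in \eqref{eq:A} is $q^{-1}(L)$.
We use the following fact, which is the finite-dimensional case of \cite[Proposition 6.3]{Pr}.

\begin{lem}\label{lem:red}
Let $N\subset\HH$ be a subspace with $N\cap\Gamma=0$ and $N+\Gamma'=\HH$, and let $L'\subset\VV$.
Then $q^{-1}(L')$ is complementary to $N$ in $\HH$
if and only if $L'$ is complementary to $q(N\cap\Gamma')$ in $\VV$.
\end{lem}

We call $\CC_\xi=q(N_\xi\cap\Gamma')$ the \textit{reduced space of Cauchy data}.
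By rotation and scaling invariance, it is enough to compute it for $\xi=(1,0,0)$.
The index $A$ below runs over $2,3$.

\begin{prop}\label{prop:C}
The space $N_\xi$ satisfies the assumptions of Lemma \ref{lem:red}, and $\dim\CC_\xi=6$. For $\xi=(1,0,0)$,
\[ \CC_\xi=\bigl\{(\psi_1,\psi_2,\psi_3) \;\big|\; \g_A\psi_A=0,\ \
   (\g_n+\ii\g_1)\psi_2=(\g_n+\ii\g_1)\psi_3=0\bigr\}. \]
\end{prop}

\begin{proof}
Take a decaying solution with $\beta=0$ at $t=0$.
The divergence of the first equation in \eqref{eq:model} shows that $\beta$ is harmonic, so $\beta=0$ everywhere.
Write $\psi=d\zeta+\phi$ with $\zeta=-\ii\psi_1$, so that $\phi_1=0$.
Then $\rho=d\phi$ satisfies \eqref{eq:RS}.
The equation $\g_{nbc}\rho_{bc}=0$ gives $\g_A\phi_A=0$.
Next, $\g_a\rho_{a1}=0$ gives $\phi_n=0$.
Finally, $\g_a\rho_{aA}=0$ gives
\begin{equation}\label{eq:dirac}
 (\g_n\partial_t+\ii\g_1)\,\phi_A=0.
\end{equation}
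Since $\phi$ is divergence free, the second equation in \eqref{eq:model} says that $\zeta$ is harmonic.
The decay now forces
\[ \zeta=e^{\ii x_1+t}z, \qquad \phi_A=e^{\ii x_1+t}u_A, \qquad
   \text{where}\quad \g_Au_A=0, \quad (\g_n+\ii\g_1)u_A=0. \]
Conversely, all such $z$ and $u_A$ give solutions.
The kernel of $\g_n+\ii\g_1$ has dimension $2$ and is preserved by $\g_{23}$,
and the equation $\g_Au_A=0$ means that $u_3=\g_{23}u_2$.
Hence $N_\xi\cap\Gamma'$ has dimension $4+2=6$ and consists of the vectors
\[ \psi_1=\ii z, \qquad \psi_A=u_A, \qquad \psi_n=z, \qquad \beta=0. \]
This gives $N_\xi\cap\Gamma=0$ and the formula for $\CC_\xi$.
Also, $\dim(N_\xi+\Gamma')=10+16-6=20$.
\end{proof}

\begin{prop}\label{prop:SL}
The problem \eqref{eq:A} satisfies the Shapiro--Lopatinskii condition.
It would fail to do so if $L$ were replaced by $\{\theta=0\}$ or by $\{\pi=0\}$.
\end{prop}

\begin{proof}
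The space $L$ is rotation invariant and has dimension $6$, while $\dim\VV=12$.
By Lemma \ref{lem:red} and Proposition \ref{prop:C}, we have to show that $L\cap\CC_\xi=0$ for $\xi=(1,0,0)$.
Let $\theta+\pi$ lie in this intersection, with $\theta_i=\g_i\eta$.
The $S_-$-component of the equation $\g_A\psi_A=0$ is $2\eta=0$, so $\theta=0$.
The $S_-$-component of $(\g_n+\ii\g_1)\pi_A=0$ is then $-\pi_A=0$.
Now $\g_i\pi_i=0$ gives $\pi_1=0$.

The second statement holds because $\CC_\xi$ contains $(\psi_1,0,0)$ for every $\psi_1\in S$.
\end{proof}

\section{The Fredholm realization}\label{sec:fred}

\sub{Transposes.}
For spinor fields and for spinor-valued $1$-forms, let $(\cdot\,,\cdot)$ denote
the integral over $M$ of the bilinear pairing. The Hermitian adjoints of $\D$ and $\Dt$ are
\[ \D^*\psi=-D_a\psi_a+\m^*\g_a\psi_a, \qquad \Dt^*\psi=-D_a\psi_a-\m\g_a\psi_a. \]
By \eqref{eq:bar}, the formal transpose of $\Dt$ with respect to $(\cdot\,,\cdot)$ is $\D^*$,
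and that of $\D$ is $\Dt^*$. The operator
\[ (E\psi)_a=\g_{abc}D_b\psi_c-2\g_{ac}\m\psi_c \]
is its own formal transpose. Therefore the same is true of $\A$.
For $u=(\phi,\alpha)$ and $v=(\psi,\beta)$, integration by parts gives
\begin{equation}\label{eq:green}
 (u,\A v)-(\A u,v)=\int_\Sigma\bigl(\bar\phi_i\g_{inj}\psi_j+\bar\phi_n\beta-\bar\alpha\psi_n\bigr)\vol.
\end{equation}

\begin{lem}\label{lem:lagr}
The subspace $q^{-1}(L)\subset\HH$ is its own annihilator with respect to the integrand of \eqref{eq:green}.
\end{lem}

\begin{proof}
The integrand is nondegenerate by Lemma \ref{lem:interior}, and $\dim q^{-1}(L)=10$.
So it suffices to check that it vanishes on $q^{-1}(L)$.
The last two terms clearly do.
The first term pairs the $S_+$-part of one argument with the $S_-$-part of the other.
For $\pi\in W$ and $\theta_j=\g_j\eta$, formulas \eqref{eq:W} give
$\bar\pi_i\g_{ij}\theta_j=-\bar\pi_j\g_j\eta=0$ and $\bar\theta_i\g_{ij}\pi_j=\bar\eta\g_i\pi_i=0$.
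\end{proof}

\sub{Gauge invariance.}
Let $R^{ab}$ be the curvature forms of $D$. By \eqref{eq:D},
\[ \D^2=\tfrac14\bigl(R^{ab}-\tfrac{\Lambda}{3}\,e^a\wedge e^b\bigr)\g_{ab}. \]
The expression in parentheses is an algebraic curvature tensor with zero Ricci contraction.
For any algebraic curvature tensor $R_{bcde}$, the matrix $\g_{abc}R_{bcde}\g_{de}$ is a multiple of $G_{ab}\g_b$,
where $G$ is its Einstein tensor \cite[Section 9.1]{FV}.
Hence $E\D=0$. Taking transposes, we get
\begin{equation}\label{eq:bianchi}
 \Dt^*E=0.
\end{equation}

\sub{Proof of Theorem \ref{Thm:ell}.}
Ellipticity is established by Lemma \ref{lem:interior} and Proposition \ref{prop:SL}.
We use the following standard properties of a first order elliptic operator
with a boundary condition given by a subbundle and satisfying the Shapiro--Lopatinskii condition.
Its realization $H^{s+1}\to H^s$ is Fredholm, its kernel consists of smooth sections,
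and its range is the annihilator of the space of smooth solutions of the homogeneous transposed problem.
See \cite[Section 20.1]{Ho} and \cite{BB}.
By Lemma \ref{lem:lagr}, the problem \eqref{eq:A} coincides with its transpose. Hence its index is zero.

Let $(\psi,\beta)$ lie in the kernel. By \eqref{eq:bianchi}, $\Dt^*\Dt\beta=0$.
Since $\beta|_\Sigma=0$, integration by parts gives $\Dt\beta=0$.
A parallel section which vanishes on $\Sigma$ vanishes everywhere, so $\beta=0$.
Thus the kernel consists of the fields $\psi$ with $E\psi=0$, $\iota^*\psi\in L$, and $\D^*\psi=0$.

The same argument shows that the Dirichlet problem for the Laplace type operator $\D^*\D$ has trivial kernel.
Being self-adjoint, it is uniquely solvable.
So for every smooth $\psi$ there is exactly one $\zeta$ with $\zeta|_\Sigma=0$ and $\D^*(\psi+\D\zeta)=0$.
Since $E\D\zeta=0$ and $\iota^*\D\zeta=0$, each gauge class of solutions
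contains exactly one element of the kernel. \qed

\begin{rem}
The customary gauge $\g_a\psi_a=0$ is not suitable here.
To reach it, one would have to solve a Dirac equation for $\zeta$ with all components of $\zeta|_\Sigma$ prescribed.
In our gauge the ghost operator is $\D^*\D$ with the Dirichlet condition,
as for Yang--Mills theory in \cite[Section 2.3]{Wi}.
\end{rem}

\section{The flat half-space}\label{sec:flat}

\sub{Linearized supersymmetry.}
Let $d=4$ or $d=11$, and consider the half-space $t=x_n\le0$ in $\R^d$, where now $n=d$.
The indices $i,j,k,l,m$ are tangential.
For $d=11$ the spinor space $S$ has dimension $32$ and again carries a nondegenerate bilinear form
satisfying \eqref{eq:bar}. So $S_\pm$, $\theta$, and $\pi$ are defined as before.

The fields are a metric perturbation $h$, the gravitino $\psi$, and, for $d=11$, a $3$-form $C$ with $F=dC$.
They satisfy the linearized Einstein equation, the equation \eqref{eq:RS} with $\rho=d\psi$,
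and the equation $\partial_aF_{abcd}=0$. The pure gauge fields are
\[ h_{ab}=\partial_av_b+\partial_bv_a, \qquad C=d\chi, \qquad \psi=d\zeta. \]
For a constant spinor $\ep$, the operator $Q_\ep$ takes a solution $(h,C,\psi)$ to the solution $(h',C',\psi')$ with
\begin{equation}\label{eq:Q}
\begin{gathered}
 h'_{ab}=\tfrac12\be(\g_a\psi_b+\g_b\psi_a), \qquad
 C'_{abc}=c_1\,\be(\g_{ab}\psi_c+\g_{bc}\psi_a+\g_{ca}\psi_b),\\
 \psi'_a=\tfrac14\,\partial_ch_{ab}\,\g_{bc}\ep+c_2\,(\g_{abcde}-8\delta_{ab}\g_{cde})F_{bcde}\,\ep.
\end{gathered}
\end{equation}
For $d=4$ the $3$-form is absent, and this is the linearization of \eqref{eq:susy} with $\m=0$.
For $d=11$ see \cite{CJS} or \cite[Chapter 10]{FV};
all we need to know about the constants $c_1$ and $c_2$ is that they are nonzero.

The linearized second fundamental form and mean curvature of the boundary are
\[ k_{ij}=\tfrac12(\partial_nh_{ij}-\partial_ih_{jn}-\partial_jh_{in}), \qquad K(h)=k_{ii}. \]
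The linearized conformal condition requires that $h_{ij}$ be a multiple of $\delta_{ij}$ and $K(h)=0$ at $t=0$.

\begin{lem}\label{lem:Kflat}
Let $\ep\in S_+$, and let $h'$ be given by \eqref{eq:Q}. Then $K(h')=\frac12\be\,\partial_i\pi_i$.
\end{lem}

\begin{proof}
Substitution gives $K(h')=\frac12\be\g_i\rho_{ni}-\frac12\be\g_n\partial_i\psi_i$.
The first term vanishes by \eqref{eq:RS}. In the second one, $\be\g_n=-\be$ and $\be\theta_i=0$.
\end{proof}

\sub{Proof of Theorem \ref{Thm:flat} for $d=4$.}
Let $V$ consist of the solutions for which $h$ satisfies the conformal condition and $\iota^*\psi\in L$.
Properties (a) and (b) are clear. We modify $Q_\ep$ by adding $d\zeta$ to $\psi'$, where
\[ \zeta=\bigl(\tfrac1{12}h_{jj}-\tfrac14h_{jn}\g_j\bigr)\ep. \]
Let $(h,\psi)\in V$, with $h_{ij}=2\sigma\delta_{ij}$ and $\theta_i=\g_i\eta$ on the boundary.
The boundary values of the new fields are
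\[ \theta'_i=\tfrac12\g_i\g_j(\partial_j\sigma)\ep, \qquad \pi'_i=\tfrac12k_{ij}\g_j\ep,
   \qquad h'_{ij}=\delta_{ij}\,\be\eta. \]
Since $\g_i\pi'_i=\frac12K(h)\ep=0$, we have $\theta'+\pi'\in L$.
The normal component of the gravitino equation gives $\g_{ij}\partial_i\pi_j=0$.
Hence $\partial_i\pi_i=\g_i\partial_i(\g_j\pi_j)=0$, and $K(h')=0$ by Lemma \ref{lem:Kflat}. \qed

\begin{rem}\label{rem:Yu}
The argument of \cite{Yu} is carried out with the Hermitian pairing, $\be=\ep^\dagger$, in \eqref{eq:Q}.
For $\ep\in S_+$ the tensor $h'_{ij}$ then involves $\pi$ instead of $\theta$.
This leads to a condition on the gamma-traceless part of $\pi$,
whose variation is the unconstrained traceless part of $k_{ij}$.
It is stated in \cite{Yu} that passing to charge conjugation only renames the two projectors.
However, this change interchanges $\theta$ and $\pi$ in the formula for $h'_{ij}$
and leaves the formula for $\psi'$ as it is, so it alters the outcome.
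With the Hermitian pairing, the vector $\be_1\g_a\ep_2$ built from $\ep_1,\ep_2\in S_+$ is normal to the boundary.
With the pairing \eqref{eq:bar}, which is the one appearing in the action, it is tangent,
as the commutator of two symmetries of the half-space has to be.
\end{rem}

\sub{Uniqueness.}
Let $d=4$. The twistor spinors of the flat boundary are spanned by the constant ones
and by $x_i\g_i\eta$ with constant $\eta\in S_-$.
Invariance under them singles out $L$ among all algebraic conditions of the same rank.

\begin{prop}\label{prop:unique}
Let $L'\subset\VV$ be a subspace of dimension $6$ which contains the differentials of all $x_i\g_i\eta$.
Suppose that for every $\ep\in S_+$ and every solution $\psi$ with $\iota^*\psi\in L'$
the metric $h'$ in \eqref{eq:Q} satisfies the conformal condition. Then $L'=L$.
\end{prop}

\begin{proof}
By the first assumption, it suffices to prove that $W\subset L'$.
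Apply the second assumption to constant $\psi$.
It shows that $\g_1\theta_1=\g_2\theta_2=\g_3\theta_3$ on $L'$.
So $L'$ lies in the $8$-dimensional space of all $\theta+\pi$ with $\theta_i=\g_i\eta$.
That space also contains the $4$-dimensional subspace
\[ Z=\{\theta=0,\ \ \g_2\pi_2+\g_3\pi_3=0\}, \]
and hence $\dim(L'\cap Z)\ge2$.
For every $\pi\in Z$ there is a solution with $\iota^*\psi=e^{\ii x_1}\pi$:
take $\psi=d(-\ii e^{\ii x_1}\pi_1)+\phi$, where $\phi_1=\phi_n=0$
and $\phi_A$ solves \eqref{eq:dirac} with the initial value $e^{\ii x_1}\pi_A$.
By Lemma \ref{lem:Kflat}, $\pi_1=0$ on $L'\cap Z$.
Comparing dimensions, we see that $L'\cap Z=\{\pi\in W\mid\pi_1=0\}$.

The same reasoning applies in any orthonormal coordinates on the boundary.
So $L'$ contains all rotations of this subspace, and they span the irreducible representation $W$.
\end{proof}

\section{Dimension eleven}\label{sec:eleven}

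Let $d=11$. We say that a field has \textit{momentum} $p\in\C^{10}$
if it is the product of $e^{\ii p\cdot x}$ and a function of $t$.

\begin{lem}\label{lem:null}
Let $\Phi$ be a solution with momentum $p$, where $p\cdot p=0$.
Let $Q'_1,\dots,Q'_r$ be local modifications of $Q_{\ep_1},\dots,Q_{\ep_r}$.
Then the metrics of $Q'_r\cdots Q'_1\Phi$ and $Q_{\ep_r}\cdots Q_{\ep_1}\Phi$ have the same mean curvature.
\end{lem}

\begin{proof}
Formulas \eqref{eq:Q} show that $Q_\ep$ takes a pure gauge field whose parameters have momentum $p$
to a field of the same kind.
By induction, the two solutions differ by such a field.
For $h_{ab}=\partial_av_b+\partial_bv_a$ we have $K(h)=-\partial_i\partial_iv_n=(p\cdot p)\,v_n=0$.
\end{proof}

\sub{Proof of Theorem \ref{Thm:flat} for $d=11$.}
Suppose that $V$ is a supersymmetric extension.
For $p=(p_1,p_2,0,\dots,0)$, let $\Phi_p$ be the purely gravitational field with the only nonzero components
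\[ h_{33}=-h_{44}=2e^{\ii p\cdot x}\,\frac{\sinh rt}{r}, \qquad r^2=p_1^2+p_2^2. \]
It is an entire function of $p_1$ and $p_2$.
It is harmonic, traceless, and divergence free, so it is a solution.
It vanishes on the boundary and has $K(h)=0$.
By (b), $\Phi_p\in V$ for real $p$.

Let $\ep_1,\dots,\ep_4\in S_+$, and let $Q'_1,\dots,Q'_4$ be the local modifications provided by (c).
By (a), the metric of $Q'_4Q'_3Q'_2Q'_1\Phi_p$ has zero mean curvature for real $p$.
Since the $Q'$ are differential operators, this remains true for complex $p$ by analytic continuation.
From now on $p=(1,\ii,0,\dots,0)$. Lemma \ref{lem:null} shows that
\begin{equation}\label{eq:zero}
 \text{the metric of } Q_{\ep_4}Q_{\ep_3}Q_{\ep_2}Q_{\ep_1}\Phi_p \text{ has zero mean curvature}
\end{equation}
for all $\ep_1,\dots,\ep_4\in S_+$. We will see that this is false.

Put $s_3=1$, $s_4=-1$, and $s_i=0$ for all other $i$.
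By \eqref{eq:Q}, the gravitino $Q_{\ep_1}\Phi_p$ has the boundary values
$\theta_i=0$ and $\pi_i=\frac12s_i\g_i\ep_1e^{\ii p\cdot x}$, with no summation over $i$.
Therefore the $3$-form of the bosonic solution $(h,C)=Q_{\ep_2}Q_{\ep_1}\Phi_p$ has the boundary values
\[ C_{ijk}=\tfrac12c_1(s_i+s_j+s_k)\,(\be_2\g_{ijk}\ep_1)\,e^{\ii p\cdot x}. \]
Let $J_{jkl}=\partial_iF_{ijkl}$, with summation over tangential $i$ only.
The fields do not depend on $x_3$ and $x_5$, and $p\cdot p=0$. So at the origin
\[ J_{135}=\partial_i\partial_iC_{135}-\partial_1\partial_iC_{i35}
   =\tfrac12c_1\,\be_2(\g_1+\ii\g_2)\g_{35}\ep_1. \]
The map $\g_1+\ii\g_2\colon S_+\to S_-$ is nonzero.
Indeed, otherwise $\g_{12}$ would be a scalar on $S_+$, while it anticommutes with $\g_{23}$.
Since $S_+$ and $S_-$ are in duality, we can choose $\ep_1$ and $\ep_2$ so that $J_{135}\ne0$.

Now apply $Q_{\ep_3}$ to $(h,C)$.
The $S_-$-part of the result comes from the terms of \eqref{eq:Q}
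which contain an odd number of tangential gamma matrices:
\[ \pi_i=\tfrac14(\partial_nh_{ij}-\partial_jh_{in})\,\g_j\ep_3
   +c_2\,(\g_{ijklm}-8\delta_{ij}\g_{klm})F_{jklm}\,\ep_3. \]
Since $dF=0$, it follows that
\[ \partial_i\pi_i=\bigl(w_j\g_j-8c_2\,J_{klm}\g_{klm}\bigr)\ep_3 \]
for some vector $w$ independent of $\ep_3$.
A product of two, four, or six distinct tangential gamma matrices anticommutes with some $\g_{ij}$,
so it has zero trace on $S_+$.
Hence the maps $\g_j$ and $\g_{klm}$, $k<l<m$, from $S_+$ to $S_-$ are linearly independent.
Since $J\ne0$, we can choose $\ep_3$ and then $\ep_4$ so that $\be_4\,\partial_i\pi_i\ne0$ at the origin.
By Lemma \ref{lem:Kflat}, this contradicts \eqref{eq:zero}. \qed

\begin{rem}
The same proof applies with $S_+$ and $S_-$ interchanged.
These are the only halves of $S$ which are invariant under rotations of the boundary.
\end{rem}

\end{document}
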